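\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,paralist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Lk}{\operatorname{Lk}}

\title{Exponential bounds for triangulated manifolds\\ beyond Cheeger's conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adiprasito and Benedetti proved that space forms with curvature and volume bounded below, and diameter bounded above, have only exponentially many geometric triangulations. We remove the lower bound on the volume. In fixed dimension, all spherical and flat space forms together have exponentially many geometric triangulations, and so do all closed hyperbolic manifolds of bounded volume.

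\noindent The same method gives two further results.

(1) Under Cheeger's conditions, the curvature need not be constant.

(2) The number of geometric triangulations with at most $N$ facets and mesh at most $1$, of closed hyperbolic manifolds of volume at most $V\le N$, is $\exp \Theta(N+V\log V)$.
\end{abstract}

\section{Introduction}

Discrete models of quantum gravity replace an integral over Riemannian metrics by a sum over triangulations. For this sum to converge, the number of triangulations with $N$ facets should grow at most exponentially. For surfaces this holds when the genus is fixed, and fails otherwise. In higher dimensions the question goes back to \cite{ADJ,Gromov}, and it is open even for $S^3$; see \cite{ALSY,DP} for its present state. Exponential bounds are known for several combinatorial classes, such as locally constructible triangulations \cite{DJ,BZ}, their $2$-LC extension \cite{BP}, and triangulations with few critical cells \cite{Ben}.

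Adiprasito and Benedetti \cite{AB} found a geometric cutoff. They call a triangulation \emph{geometric} if its simplices are convex. They prove that, for fixed $d,k,D$ and $v>0$, the $d$-dimensional space forms with curvature $\ge k$, diameter $\le D$ and volume $\ge v$ have exponentially many geometric triangulations. To our knowledge this is still the strongest result of its kind. By Cheeger's theorem, it concerns finitely many manifolds at a time. We show that the lower volume bound is not needed, and that the diameter bound can be weakened or omitted.

\begin{mainthm}[Theorems \ref{thm:sph}, \ref{thm:flat}, \ref{thm:hyp}]\label{main:forms}
For each $d\ge2$ there is a constant $C$ such that the number of geometric triangulations with at most $N$ facets is
\begin{compactitem}
\item at most $C^N$, for all closed spherical and flat $d$-manifolds together;
\item at most $C^{VN}$, for all closed hyperbolic $d$-manifolds of volume $\le V$ together $(V\ge2)$.
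\end{compactitem}
In particular, space forms with curvature $\ge k$ and diameter $\le D$ have exponentially many geometric triangulations.
\end{mainthm}

These classes contain infinitely many manifolds, for example all lens spaces, or all closed hyperbolic Dehn fillings of a given cusped $3$-manifold.

Cheeger's theorem is about variable curvature, and we extend the bound of \cite{AB} in that direction too. As in Regge calculus, we assign lengths to the edges and let the curvature concentrate on the faces of codimension two. The simplices need not be convex in the resulting space. We only bound their diameter, which we call the \emph{mesh}.

\begin{mainthm}[Corollary \ref{cor:cheeger}]\label{main:regge}
For fixed $d,k,D$ and $v>0$, only exponentially many triangulated $d$-manifolds admit a Regge metric with curvature $\ge k$, volume $\ge v$, and diameter and mesh $\le D$.
\end{mainthm}

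If the mesh is bounded, we can let the manifold grow with $N$ and find exactly where exponential growth ends.

\begin{mainthm}[Corollary \ref{cor:sharp}]\label{main:sharp}
Let $h(N,V)$ count the geometric triangulations, with at most $N$ facets and mesh $\le1$, of closed hyperbolic $d$-manifolds of volume $\le V$. Put $W=\min\{V,N\}$. There are $c,C>0$, depending only on $d$, such that for all large $N$ and $V$
\[
c\,(N+W\log W)\ \le\ \log h(N,V)\ \le\ C\,(N+W\log W).
\]
So $h(N,V)$ is exponential in $N$ if and only if $V=O(N/\log N)$.
\end{mainthm}

The proofs share one idea. We sweep the manifold by the sublevel sets of a function. Whenever the function has a local minimum on a face, we record a copy of the link of that face, and attach it to an earlier copy. The result is nearly a tree of links. These are counted by induction on the dimension, and the triangulation is recovered from them by Stallings folding \cite{Sta}. The function need not be convex, and its domain need not be a ball. Thus one function sweeps a whole lens space, or a whole Margulis tube, however thin.

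Encoding a triangulation by a tree and local gluings is the idea of \cite{DJ,BZ}, and paying separately for a few non-local gluings is the idea of \cite{Ben}. Convex functions were used to collapse complexes in \cite{AB2}, and to cover Alexandrov spaces in \cite{MY}. The term $V\log V$, with the use of nets and of free quotients to estimate it, comes from the count of hyperbolic manifolds in \cite{BGLM}.

Two natural strengthenings remain unproved. We do not know whether the volume bound can be dropped from Theorem~\ref{main:regge}, even for convex simplices. Nor do we know whether the mesh bound can be dropped from Theorem~\ref{main:sharp}. The question for arbitrary triangulations of $S^d$ also stays open.

\section*{Preliminaries}

Complexes are finite and simplicial, and are counted up to isomorphism. Manifolds are closed and connected, and $d\ge 2$. Constants $C,c>0$ may change from line to line, and depend only on the parameters declared fixed.

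Let $T$ be a pure $d$-complex with underlying space $X$. Its $(d-1)$-faces are called \emph{ridges}. Suppose that each ridge lies in exactly two facets. The \emph{dual graph} $G$ has the facets as vertices and the ridges as edges. For a face $\tau$, the facets and ridges containing $\tau$ form a subgraph $G_\tau$, the dual graph of the link $\Lk\tau$. We call $T$ a \emph{pseudomanifold} if $G$ and all the $G_\tau$ are connected. Triangulated manifolds are pseudomanifolds. For $x\in X$, we write $\tau(x)$ for the face with $x$ in its relative interior. Faces are closed, unless we call them open.

A \emph{Regge metric} on a pseudomanifold identifies each facet with a geodesic simplex in the model space of a fixed curvature $\kappa$, compatibly along common faces. It makes $X$ a length space. The \emph{mesh} is the largest diameter of a facet, measured in the model space. The metric has \emph{curvature $\ge k$} if $\kappa\ge k$ and the dihedral angles around each $(d-2)$-face add up to at most $2\pi$. Then $X$ is an Alexandrov space of curvature $\ge\kappa$, so the Bishop--Gromov volume comparison holds in $X$; see \cite{BGP,AKP}.

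Each link inherits a Regge metric with $\kappa=1$. A neighborhood of $x$ is a cone over the spherical join of a round sphere with $\Lk\tau(x)$. In particular, a straight segment in an open face is locally a shortest path of $X$.

If $X$ is a space form, that is, a Riemannian manifold of constant curvature, we call $T$ a \emph{geodesic triangulation}. It is \emph{geometric} if moreover any two points of a simplex are joined inside that simplex by a shortest path of $X$. Equivalently, the simplices are isometrically embedded. In this case the mesh is at most the diameter of $X$. Both notions pass to finite covers.

\section{Sweeps}

In this section $T$ is any $d$-dimensional pseudomanifold.

\begin{definition}
A \emph{sweep} is an open set $U\subset X$ with a proper continuous function $f\colon U\to[a,b)$, subject to the following conditions.
\begin{compactenum}[(S1)]
\item The \emph{core} $Z=f^{-1}(a)$ is a point, or a circle partitioned into finitely many points and open arcs. Each of these \emph{parts} lies in one open face.
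\item Each $x\in U\setminus Z$ lies in the closure of $L_x=\{f<f(x)\}$. Every neighborhood $O$ of $x$ contains an open neighborhood $O'$ of $x$ such that any two points of $L_x\cap O'$ are joined by a path in $L_x\cap O$.
\item There are finitely many \emph{pits}. A pit is a point $x\in U\setminus Z$ at which the restriction of $f$ to the open face $\tau(x)$ has a local minimum.
\end{compactenum}
We choose one point in each part of $Z$. These points and the pits are the \emph{marked points}.
\end{definition}

\begin{definition}
An \emph{atlas} is a finite family of sweeps $(U_i,f_i)$, with nonempty open subsets $U_i'\subset U_i$, such that:
\begin{compactenum}[({A}1)]
\item $\bigcup U_i'$ meets every open ridge, and meets every open facet in a connected set;
\item each $U_i'\cap U_j'$ lies in a single component of $U_i\cap U_j$.
\end{compactenum}
Its \emph{weight} is the number of triples $(i,x,\sigma)$, where $x$ is a marked point of the $i$-th sweep and $\sigma$ is a facet containing $x$. Its \emph{size} is the number of sweeps plus the number of pairs $i<j$ with $U_i'\cap U_j'\ne\emptyset$.
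\end{definition}

All our upper bounds come from the following statement.

\begin{proposition}\label{prop:count}
Let $\mathcal L$ be a family of graphs with at most $B^r$ members on $r$ vertices, for every $r$. Consider the $d$-dimensional pseudomanifolds that have an atlas of weight $\le n$ and size $\le m$, and satisfy $G_\tau\in\mathcal L$ for all nonempty faces $\tau$. Their number is at most $C^n\,(m+1)!$, where $C=C(d,B)$.
\end{proposition}

We prepare the proof with two lemmas.

\begin{lemma}\label{lem:descent}
Let $(U,f)$ be a sweep, $\sigma$ a facet, $y\in\sigma\cap U$ and $f(y)<t\le b$. The component of $y$ in $\sigma\cap\{f<t\}$ contains a marked point.
\end{lemma}

\begin{proof}
This component $K$ is open and closed in $\sigma\cap\{f<t\}$. By properness, $f$ attains its minimum over $K$ at some point $x$. Then $x$ is a local minimum of $f$ on $\sigma$, hence on $\tau(x)$. So $x$ is a pit or lies in $Z$. In the second case, $K$ contains the whole part of $Z$ through $x$.
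\end{proof}

To a sweep we associate a graph $Y_U$. For each marked point $x$ take a copy $Y_x$ of $G_{\tau(x)}$, called a \emph{piece}. Write $\sigma_x$ for the vertex of $Y_x$ that corresponds to a facet $\sigma\ni x$. We join the pieces by new edges, called \emph{bridges}.
\begin{compactenum}[(B1)]
\item Let $x$ be a one-point part of $Z$, and $x'$ the marked point of an adjacent arc. Then $\tau(x)\subset\tau(x')$. Choose a facet $\sigma\ni x'$ and join $\sigma_x$ to $\sigma_{x'}$.
\item Let $x$ be a pit. Apply (S2) with $O$ the open star of $\tau(x)$. Choose $y\in L_x\cap O'$ and a facet $\sigma\ni y$; then $\sigma\ni x$. By Lemma~\ref{lem:descent}, the component of $y$ in $\sigma\cap L_x$ contains a marked point $x'$. Join $\sigma_x$ to $\sigma_{x'}$.
\end{compactenum}
In (B2) we have $f(x')<f(x)$. So the bridges connect the pieces into a tree, apart from one extra bridge if $Z$ is a circle. There is a map $Y_U\to G$ which is the inclusion on each piece and is constant on each bridge.

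Now fix a covering of graphs $\widetilde G\to G$. A \emph{section} over a set $K\subset X$ assigns to each $x\in K$ a lift $s_x\colon G_{\tau(x)}\to\widetilde G$ of the inclusion, in such a way that $s_y$ is the restriction of $s_x$ for all $y\in K$ close enough to $x$. We use three facts.
\begin{compactenum}[(F1)]
\item A lift of $G_\tau$ defines, by restriction, a section over the open star of $\tau$.
\item Since $G_\tau$ is connected, two lifts of it that agree at one vertex are equal. Hence two sections over a connected set that agree at one point are equal. Also, $s_x(\sigma)$ is constant as $x$ ranges over a connected subset of a facet $\sigma$.
\item A section over $K$ extends to a neighborhood of $K$.
\end{compactenum}
To see (F3), choose radii $r_x$ so that $B(x,2r_x)$ lies in the open star of $\tau(x)$, and $s$ is given by $s_x$ on $K\cap B(x,2r_x)$. If $B(x,r_x)$ meets $B(y,r_y)$ and $r_y\le r_x$, then $s_y$ is a restriction of $s_x$. So the sections that (F1) defines on the balls $B(x,r_x)$ agree on overlaps.

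\begin{lemma}\label{lem:extend}
For every lift $\lambda\colon Y_U\to\widetilde G$ there is a section $s$ over $U$ with $s_x=\lambda|_{Y_x}$ at all marked points $x$.
\end{lemma}

\begin{proof}
Call a section \emph{good} if it has this property at the marked points in its domain. By Lemma~\ref{lem:descent} and (F2), each set $\{f<t\}$ carries at most one good section. The bridges (B1) ensure that $\lambda$ defines a good section over $Z$. By (F3), (S3) and properness, a good section over $\{f\le t\}$ extends to a good section over $\{f<t+\e\}$ for some $\e>0$. It therefore suffices to extend a good section $s$ from $\{f<t\}$ to $\{f\le t\}$, for $a<t<b$.

Let $f(x)=t$. Let $O$ be the open star of $\tau(x)$, and take $O'$ as in (S2), or as in (B2) if $x$ is a pit. If $x$ is not a pit, there is a point $y\in L_x\cap O'$ with $\tau(y)=\tau(x)$, and we put $s_x=s_y$. If $x$ is a pit, we put $s_x=\lambda|_{Y_x}$. In this case, with $y,\sigma,x'$ as in (B2),
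\[
s_y(\sigma)=s_{x'}(\sigma)=\lambda(\sigma_{x'})=\lambda(\sigma_x)=s_x(\sigma).
\]
In both cases the section defined by $s_x$ on $O$ agrees with $s$ at $y$. By (S2) and (F2), it agrees with $s$ on all of $L_x\cap O'$.

Finally, let $z\in O'$ with $f(z)=t$. There are points of $L_z=L_x$ arbitrarily close to $z$. At such points the sections defined by $s_x$ and by $s_z$ both agree with $s$. So $s_z$ is the restriction of $s_x$, and we have a good section over $\{f\le t\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We proceed in three steps:
\begin{compactenum}[\bf (I)]
\item we build a graph $Y$ whose fundamental group surjects onto that of $G$;
\item we recover $T$ from a labeling of $Y$;
\item we count the labeled graphs $Y$.
\end{compactenum}

\smallskip\noindent\textbf{Part (I).}
Start with the disjoint union of the graphs $Y_{U_i}$. For each pair $i<j$ with $U_i'\cap U_j'\neq\emptyset$, choose a point $y$ in this intersection and a facet $\sigma\ni y$. By Lemma~\ref{lem:descent}, the components of $y$ in $\sigma\cap U_i$ and in $\sigma\cap U_j$ contain marked points $x$ and $x'$ of the respective sweeps. Add a bridge from $\sigma_x$ to $\sigma_{x'}$, and call the resulting graph $Y$. By (A1) the set $\bigcup U_i'$ is connected, so $Y$ is connected. It has at most $n$ vertices, and it is a tree of pieces with at most $m$ extra bridges.

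Let $\widetilde G\to G$ be the connected covering that corresponds to the image of $\pi_1(Y)$. The map $Y\to G$ lifts to $\widetilde G$, so Lemma~\ref{lem:extend} gives a section over each $U_i$. By (F2) and the new bridges, the sections over $U_i$ and $U_j$ agree at the chosen point $y$. By (A2) they agree on $U_i'\cap U_j'$. So we obtain a section over $\bigcup U_i'$. By (A1), it selects one lift of each vertex of $G$, and the selected lifts of adjacent vertices are adjacent. Hence the covering is trivial, and $\pi_1(Y)\to\pi_1(G)$ is onto.

\smallskip\noindent\textbf{Part (II).}
Order the vertices of $T$, and orient the edges of $G$ arbitrarily. Label an edge by $(i,j)$ if its ridge omits the $i$-th vertex of the initial facet and the $j$-th vertex of the terminal facet. The labels tell how to glue the facets along the ridges. Since all the $G_\tau$ are connected, this gluing reproduces $T$.

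The labeling is an immersion of $G$ into a wedge $R$ of $(d+1)^2$ circles, and $G$ has no vertex of degree one. So $G$ is the core of the covering of $R$ that corresponds to the image of $\pi_1(G)$, cf.~\cite{Sta}. By Part (I), this subgroup is also the image of $\pi_1(Y)$. Therefore $T$ is determined by $Y$, together with the orientations and labels that its pieces inherit from $G$.

\smallskip\noindent\textbf{Part (III).}
Suppose that $Y$ has $r\le n$ vertices. Fix an order on the vertices of each graph in $\mathcal L$. Root the tree of pieces, and list the pieces breadth-first, ordering the children of a piece by the vertex they are attached to. The tree of pieces is determined by:
\begin{compactitem}
\item the numbers $r_i$ of vertices in the pieces (at most $2^r$ choices);
\item the isomorphism types of the pieces (at most $B^r$ choices);
\item in each non-root piece, the end of the bridge from its parent (at most $\prod r_i\le2^r$ choices);
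\item the number of children attached at each vertex (at most $4^r$ choices).
\end{compactitem}
Repeated bridges may be discarded, so the number of choices for the extra bridges is at most
\[
\sum_{j\le m}\frac{r^{2j}}{j!}=\sum_{j\le m}j!\Big(\frac{r^j}{j!}\Big)^2\le (m+1)!\,e^{2r}.
\]
There are at most $(2(d+1)^2)^{dr}$ choices of orientations and labels. Summing over $r\le n$ gives the claim.
\end{proof}

\section{Regge triangulations with bounded geometry}

The sweeps of this section come from the strictly convex functions of Perelman \cite{Per} and Kapovitch \cite{Kap}. We quote their construction in a form that follows from Nepechiy's refinement \cite[Theorem~A and Definition~1.1]{Nep}.

\begin{theorem}[Perelman, Kapovitch, Nepechiy]\label{thm:convexfn}
Let $(X_i,p_i)$ be $d$-dimensional Alexandrov spaces of curvature $\ge-1$ that converge, in the pointed Gromov--Hausdorff sense, to a $d$-dimensional space. There is $R\in(0,1]$ such that, for all large $i$, the ball $B(p_i,R)$ carries a continuous function $f_i$ that is strictly convex along shortest paths and satisfies $|f_i-\dist(p_i,\cdot)^2|\le R^2/100$.
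\end{theorem}

\begin{lemma}\label{lem:chart}
Fix $d,D,v$. There are $\delta,C>0$ with the following property. Let $T$ have a Regge metric of curvature $\ge-1$ and mesh $\le D$, and let $p\in X$ satisfy $\vol B(p,1)\ge v$. Then there is a sweep $(U,f)$ with $B(p,\delta/10)\subset U\subset B(p,1)$, which has at most $C$ marked points in each facet.
\end{lemma}

\begin{proof}
There is $\delta=\delta(d,v)>0$ such that a function $f$ as in Theorem~\ref{thm:convexfn} exists on $B(p,R)$ for some $R\in[\delta,1]$. Otherwise we could take counterexamples for $\delta\to0$, and pass to a convergent subsequence by Gromov's compactness theorem. The volume bound makes the limit $d$-dimensional, contradicting Theorem~\ref{thm:convexfn}.

Put $U=\{f<R^2/25\}$. Then $B(p,R/10)\subset U\subset B(p,R/4)$, and $f\colon U\to[\min f,R^2/25)$ is proper. Shortest paths between points of $U$ stay in $B(p,R)$, so all sublevel sets of $f$ in $U$ are convex. By strict convexity the core is a single point. Along a shortest path from any other point $x$ to the core, $f$ drops below $f(x)$ at once. A shortest path between two points of $L_x$ close to $x$ stays in $L_x$ and close to $x$. This proves (S1) and (S2).

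Suppose that two pits in one open face are joined in that face by a segment shorter than $R/2$. The segment stays in $B(p,R)$ and is locally shortest, so $f$ is strictly convex along it. But then its two endpoints cannot both be local minima. So the pits of a face are $\delta/2$-separated in that face. The face has diameter $\le D$ and lies in a model space of curvature $\ge-1$, so it contains a bounded number of pits.
\end{proof}

\begin{theorem}\label{thm:regge}
Fix $d,D,v$. Let $V\ge2$ and $W=\min\{V,N\}$. At most $\exp(C(N+W\log W))$ pseudomanifolds of dimension $d$ with at most $N$ facets admit a Regge metric of curvature $\ge-1$, mesh $\le D$ and volume $\le V$, in which all unit balls have volume $\ge v$.
\end{theorem}

\begin{proof}
We use induction on $d$, and first count the links. If $\tau$ has codimension at most two, then $G_\tau$ is a vertex, an edge or a cycle. This covers all links when $d=2$. For any other nonempty face, $\Lk\tau$ has dimension between $2$ and $d-1$, and has a Regge metric of curvature $\ge1$ and mesh $\le\pi$. Its diameter is at most $\pi$, and its volume is at most that of the round sphere. Comparing $X$ with its tangent cone at an interior point $x$ of $\tau$ gives
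\[
v\le\vol B(x,1)\le C\vol(\Lk\tau).
\]
By volume comparison, unit balls in $\Lk\tau$ have volume at least $cv$. The inductive hypothesis now provides a family $\mathcal L$ as in Proposition~\ref{prop:count}, with $B=B(d,v)$.

Choose a maximal $\delta/30$-separated set $\{p_i\}$ in $X$. Let $(U_i,f_i)$ be the sweep of Lemma~\ref{lem:chart} at $p_i$, and let $U_i'=B(p_i,\delta/30)$. These balls cover $X$. If $U_j'$ meets $U_i'$, then the connected set $U_j'$ lies in $U_i\cap U_j$. So we have an atlas.

By volume comparison there are at most $C\vol X$ points $p_i$, each $U_i'$ meets at most $C$ of the $U'_j$, and each facet meets at most $C$ of the $U_i$. Hence the weight is at most $CN$, and the size is at most $C\vol X$. The facets have bounded volume, so $\vol X\le CW$. Proposition~\ref{prop:count} concludes the proof.
\end{proof}

\begin{cor}\label{cor:cheeger}
Fix $d,k,D,v$. At most $C^N$ pseudomanifolds of dimension $d$ with at most $N$ facets admit a Regge metric with curvature $\ge k$, volume $\ge v$, and diameter and mesh $\le D$.
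\end{cor}

\begin{proof}
Rescale so that $k\ge-1$. Volume comparison bounds the total volume from above, and the volume of unit balls from below. Apply Theorem~\ref{thm:regge}.
\end{proof}

\section{Triangulated space forms without bounded geometry}

In a geodesic triangulation of a space form, the links are geodesic triangulations of round spheres. By Corollary~\ref{cor:cheeger}, their dual graphs lie in a family $\mathcal L$ as in Proposition~\ref{prop:count}, with $B=B(d)$. So it remains to find atlases. In this section only $d$ is fixed. We may pass to covers of bounded degree, thanks to the next lemma.

\begin{lemma}\label{lem:cover}
A $d$-dimensional pseudomanifold $\widehat T$ with $r$ facets is a covering of degree $\le J$ of at most $((d+1)!\,r+1)^J$ pseudomanifolds.
\end{lemma}

\begin{proof}
Consider facets with an ordering of their vertices. Reordering the vertices, and crossing the ridge opposite to the $i$-th vertex, are operations that act transitively on ordered facets. They commute with covering maps. So the fiber over one ordered facet determines all the fibers, and hence the quotient.
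\end{proof}

In positive curvature the simplices need not be convex.

\begin{theorem}\label{thm:sph}
All spherical space forms of dimension $d$ together have at most $C^N$ geodesic triangulations with at most $N$ facets.
\end{theorem}

\begin{proof}
Let $X=S^d/\Gamma$. By Jordan's theorem \cite[Ch.~VIII]{Rag}, the finite group $\Gamma\subset O(d+1)$ has an abelian subgroup of index bounded in terms of $d$. By Lemma~\ref{lem:cover} we may assume that $\Gamma$ is abelian. Then $\Gamma$ preserves a $2$-plane $P\subset\R^{d+1}$. Writing $\pr$ for orthogonal projection, the function $q(z)=|\pr_Pz|^2$ descends to $X$. We claim that, after a perturbation of $T$, the set $U=\{q>0\}$ with the proper function $f=-q\colon U\to[-1,0)$ is a sweep.

The core is the quotient of the great circle $P\cap S^d$. This great circle is $\Gamma$-invariant, and meets each lifted open face in a connected set. So (S1) holds, with at most one part in each open face of $T$. The function $f$ has no critical points in $U$ outside the core, which gives (S2).

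Let $L$ be the linear span of a lift of a face. A pit in this face lifts to an eigenvector for the largest eigenvalue of $\pr_L\pr_P|_L$. If $\dim L=d+1$, such vectors lie in $P$, so there is no pit. If $\dim L=1$, the face is a point.

Suppose that $2\le\dim L\le d$. The nonzero eigenvalues are those of $\pr_P\pr_L|_P$. That this operator on $P$ be scalar is an algebraic condition on the vertices of the face. It fails when $L$ contains one vector of an orthonormal basis of $P$ and is orthogonal to the other. So we can avoid it for all faces by moving the vertices of $T$ slightly, which keeps $T$ a geodesic triangulation of the same combinatorial type. The largest eigenvalue is then simple. Since a lifted face lies in an open hemisphere, each open face has at most one pit.

The complement of $U$ is totally geodesic of codimension two. So this single sweep, with $U'=U$, satisfies (A1). The resulting atlas has size $1$ and weight at most $2^{d+2}N$, and Proposition~\ref{prop:count} applies.
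\end{proof}

\begin{theorem}\label{thm:flat}
All flat manifolds of dimension $d$ together have at most $C^N$ geometric triangulations with at most $N$ facets.
\end{theorem}

\begin{proof}
By Bieberbach's theorems \cite[Ch.~VIII]{Rag} and Lemma~\ref{lem:cover}, we may assume that $X=\R^d/\Lambda$ is a torus. Let $Q$ be the Voronoi cell of the lattice $\Lambda$ at the origin. The simplices are isometrically embedded, so $x-y\in Q$ whenever $x$ and $y$ lie in the same lifted simplex.

For $w_1,\dots,w_d\in2Q$, the convex hull of the points $\pm w_i$ lies in $2Q$. Comparing volumes, we get
\[
|\det(w_1,\dots,w_d)|\le d!\,\vol Q=d!\,\det\Lambda .
\]
The lattice vectors whose bisectors define the facets of $Q$ lie in $2Q$ and span $\R^d$. Choose a basis $b_1,\dots,b_d$ of $\R^d$ among them. By the inequality, it generates a sublattice $\Lambda'$ of index at most $d!$. By the same inequality and Cramer's rule, the points of $Q$ have coordinates of absolute value at most $d!$ in this basis.

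Lift $T$ to $\R^d/\Lambda'$, and apply the linear map that sends the $b_i$ to the standard basis. We obtain a geodesic triangulation of the standard torus $\R^d/\mathbb Z^d$, of mesh at most $\sqrt d\,d!$. The claim follows from Theorem~\ref{thm:regge} and Lemma~\ref{lem:cover}.
\end{proof}

For hyperbolic manifolds we need a standard consequence of thin triangles. We write $\mathcal N_r$ for the open $r$-neighborhood.

\begin{lemma}\label{lem:hull}
For $S\subset\HH^d$ and $o\in\HH^d$, the closed convex hull of $S$ lies in $\mathcal N_d\big(\bigcup_{s\in S}[o,s]\big)$.
\end{lemma}

\begin{proof}
Triangles in $\HH^d$ are $\theta$-thin for some $\theta<1$. A point $x$ in the hull of $s_0,\dots,s_j$ lies on a segment $[s_j,y]$, with $y$ in the hull of $s_0,\dots,s_{j-1}$. So $x$ is within $\theta$ of $[o,s_j]\cup[o,y]$. By induction on $j$ and convexity of the distance to a segment, $x$ is within $j\theta$ of some $[o,s_i]$. By Carath\'eodory's theorem, $j\le d$ suffices.
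\end{proof}

\begin{theorem}\label{thm:hyp}
Let $V\ge2$ and $W=\min\{V,N\}$. Among the complexes with at most $N$ facets, all hyperbolic $d$-manifolds of volume $\le V$ together have
\begin{compactenum}[\rm (A)]
\item at most $\exp(C((1+D)N+W\log W))$ geodesic triangulations of mesh $\le D$, for every $D>0$;
\item at most $C^{VN}$ geometric triangulations.
\end{compactenum}
\end{theorem}

\begin{proof}
Again there are three steps:
\begin{compactenum}[\bf (I)]
\item we sweep each component of the thin part by one convex function;
\item we complete these sweeps to an atlas;
\item we bound the weight of the atlas.
\end{compactenum}

\smallskip\noindent\textbf{Part (I).}
Let $X=\HH^d/\Gamma$. Each nontrivial element of $\Gamma$ has an axis $\alpha$, whose stabilizer $\Lambda$ is infinite cyclic. Put
\[
\Omega_\Lambda(\e)=\{x:\ \dist(x,\gamma x)<\e\ \text{ for some }\gamma\in\Lambda\setminus\{1\}\}.
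\]
By the Margulis lemma \cite[Ch.~D]{BePe}, there is $\mu=\mu(d)>0$ such that the sets $\Omega_\Lambda(\mu)$ are pairwise disjoint. Choose an integer $J>1/\mu$ that exceeds the size of every $\mu$-separated subset of a ball of radius $d+4$. Put $\e=1/J$. Then
\begin{equation}\label{eq:collar}
\mathcal N_{d+3}(\Omega_\Lambda(\e))\subset\Omega_\Lambda(\mu).
\end{equation}
Indeed, suppose that $\dist(x,\gamma x)<\e$ and $\dist(x,y)<d+3$. The points $y,\gamma y,\dots,\gamma^Jy$ lie in $B(x,d+4)$, so two of them are closer than $\mu$.

Only finitely many conjugacy classes of groups $\Lambda$ have $\Omega_\Lambda(\e)\ne\emptyset$. Fix such a group. The set $\Omega_\Lambda(\e)$ is a finite union of convex sets, each of which contains $\alpha$ and stays at bounded distance from it. By Lemma~\ref{lem:hull} with $o\in\alpha$, its closed convex hull $K$ lies in $\mathcal N_d(\Omega_\Lambda(\e))$. Choose $\eta>0$ with $\eta\dist(\cdot,\alpha)<\frac12$ on $\mathcal N_1(K)$, and put
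\[
f=\dist(\cdot,K)+\eta\dist(\cdot,\alpha),\qquad \widetilde U=\{f<1\}.
\]
The function $f$ is convex and $\Lambda$-invariant, and $\mathcal N_{1/2}(K)\subset\widetilde U\subset\mathcal N_1(K)$. By \eqref{eq:collar}, we have $\mathcal N_2(\widetilde U)\subset\Omega_\Lambda(\mu)$. So $U=\widetilde U/\Lambda$ embeds in $X$. We call it a \emph{tube}. Distinct lifts of tubes have disjoint $2$-neighborhoods.

The function $f\colon U\to[0,1)$ is proper, and its core is the closed geodesic $\alpha/\Lambda$. Conditions (S1) and (S2) follow from convexity. For (S3), note that $f$ is not constant on any segment disjoint from $\alpha$. Indeed, $\dist(\cdot,\alpha)$ is strictly convex on such a segment, unless the segment lies on a ray orthogonal to $\alpha$; and $f$ increases strictly along such a ray. So each lifted open face contains either at most one pit of $\widetilde U$, or one part of $\alpha$ and no pit. Thus $(U,f)$ is a sweep. Let $U'$ be the image of $\mathcal N_{1/4}(K)$.

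\smallskip\noindent\textbf{Part (II).}
Call a point of $X$ \emph{thick} if its lifts lie in no $\Omega_\Lambda(\e)$. Put $\rho=\e/20$, and choose a maximal $\rho$-separated set $\{p_j\}$ of thick points. The ball $U_j=B(p_j,3\rho)$ is embedded. With $f_j=\dist(p_j,\cdot)$ it is a sweep, and each of its lifts has at most one marked point in each lifted open face. Put $U_j'=B(p_j,\rho)$.

The sets $U'$ and $U_j'$ cover $X$. If $U_j'$ meets $U_i'$ or $U'$, then it lies in $U_i$ or $U$, respectively. So we have an atlas.

The lifts of the $p_j$ are $\rho$-separated in $\HH^d$. Hence there are at most $C\vol X$ balls, and each meets a bounded number of other balls. Each ball meets at most one tube, and each tube meets some ball because $X$ is connected. So the size of the atlas is at most $C\vol X$. Hyperbolic simplices have bounded volume, so the size is at most $CW$.

\smallskip\noindent\textbf{Part (III).}
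Fix a lift $\tilde\sigma$ of a facet $\sigma$, and let $\beta$ be the number of lifted balls that meet it. If a lifted tube contains $\tilde\sigma$, no other lifted tube meets $\tilde\sigma$. Otherwise, every lifted tube that meets $\tilde\sigma$ has a boundary point in $\tilde\sigma$. This point lies in $\Omega_\Lambda(\mu)\setminus\Omega_\Lambda(\e)$, so it projects to a thick point and lies in a lifted ball. Distinct lifted tubes give distinct lifted balls. Thus at most $\beta+1$ lifted tubes meet $\tilde\sigma$, and $\sigma$ contributes at most $2^{d+1}(2\beta+1)$ to the weight.

Suppose that the mesh is at most $D$. By Lemma~\ref{lem:hull}, $\tilde\sigma$ lies within distance $d$ of $d$ segments of length $\le D$. Hence $\beta\le C(1+D)$, and Proposition~\ref{prop:count} gives (A).

Suppose instead that $T$ is geometric. Two points of $\sigma\cap U_j$ are at distance less than $6\rho$ in $X$, hence also in $\tilde\sigma$. Two distinct lifts of $U_j$ are at distance at least $\e-6\rho=14\rho$. So $\tilde\sigma$ meets at most one lift of each ball, and $\beta\le CV$. Since $W\log W\le VN$, Proposition~\ref{prop:count} gives (B).
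\end{proof}

This proves Theorem~\ref{main:forms}. For its last sentence, take a space form of negative curvature $\ge k$ and diameter $\le D$, and rescale it to curvature $-1$. It then has diameter at most $D\sqrt{|k|}$, hence bounded volume.

It remains to show that both terms in $N+W\log W$ are necessary. For the second term we follow \cite{BGLM}.

\begin{cor}\label{cor:sharp}
For large $N$ and $V$, the quantity $\log h(N,V)$ lies between two positive constant multiples of $N+W\log W$. The same holds for the logarithm of the number of complexes in Theorem~\ref{thm:regge}, if $D\ge1$ and $v\le v_0(d)$.
\end{cor}

\begin{proof}
The upper bounds are Theorems~\ref{thm:hyp}(A) and~\ref{thm:regge}. For the lower bounds, fix a closed hyperbolic $d$-manifold $X_0$ whose fundamental group surjects onto the free group $F_2$. Such manifolds exist in every dimension \cite{Lub}. Fix a geometric triangulation $T_0$ of $X_0$ of mesh $\le1$, with $N_0$ facets. For instance, take the barycentric subdivision of the Delaunay decomposition of a sufficiently dense finite set. Let $v_0$ be the least volume of a unit ball in $X_0$. Unit balls in covers of $X_0$ also have volume at least $v_0$.

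Let $n=\lfloor\min\{V/\vol X_0,\ N/N_0\}\rfloor$, so that $n\ge cW$. Let one generator of $F_2$ act on $\{1,\dots,n\}$ by a fixed $n$-cycle, and the other by an arbitrary permutation. The stabilizers of $1$ are $n!$ distinct subgroups of index $n$. They give $n!$ distinct pointed covers of $T_0$. A pointed cover is determined by the complex together with the ordered facet at its base point. So each combinatorial type occurs at most $(d+1)!\,nN_0$ times, and we obtain at least $\exp(cW\log W)$ types.

Next, perform $j=\lfloor(N-N_0)/d\rfloor$ stellar subdivisions of $T_0$. The first takes place in a fixed facet, and each later one in one of the $d+1$ facets just created. There are $(d+1)^{j-1}$ such sequences, and each gives a geometric triangulation of $X_0$ with at most $N$ facets.

If the positions of the vertices of $T_0$ in the final complex are known, the sequence can be recovered step by step. Suppose we know the facet $\Delta$ subdivided at some step. Among the vertices not yet identified, only the one inserted in $\Delta$ is adjacent to all the vertices of $\Delta$. If there is a next step, its facet omits the one vertex of $\Delta$ that is adjacent to no later vertex. So each type occurs polynomially many times in $N$, and we obtain at least $e^{cN}$ types.

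The larger of these two lower bounds is at least $\exp(\frac c2(N+W\log W))$.
\end{proof}

\end{document}
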